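\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Limits of the Anticode Bound Under the Chebyshev Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
If $d$ divides $n$, a permutation array of length $n$ and Chebyshev distance $d$ has at most $n!/(d!)^{n/d}$ code words.
This anticode bound is conjectured to be exact. We prove that its analogue for words over a finite alphabet is
exponentially too large for every $d\ge 3$. We also prove that the binary channel which moves each symbol at most one position
has zero-error capacity strictly less than its anticode bound $2/3$.
For permutations, we find the order of the second term for arrays built recursively from arbitrary codes of length up to $n/d^{4/3}$.
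For large $d$ and $n\ge d^2$, the largest such array has size $n!/(d/e+\Theta(d^{1/3}))^n$,
whereas the anticode bound is $n!/(d/e+\Theta(\log d))^n$. The conjecture for unrestricted permutation arrays remains open.
\end{abstract}

\section{Introduction}\label{introduction:sec}

In rank modulation, a flash memory stores data in the relative order of the charges of its cells \cite{Jiang}.
If the noise changes each rank only a little, the natural metric is the Chebyshev distance.
Kl{\o}ve, Lin, Tsai and Tzeng \cite{KLTT} and Tamo and Schwartz \cite{TS} began the study of $P(n,d)$, the largest size of a
permutation array (PA) of length $n$ and Chebyshev distance $d$.

Suppose that $d$ divides $n$, and cut the values $1,\dots,n$ into blocks of length $d$. Two permutations that send each
position to the same block are at distance less than $d$. This gives the anticode bound \cite{TS}
\begin{equation}\label{anticode}
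P(n,d)\le \frac{n!}{(d!)^{n/d}}.
\end{equation}
Equality holds for $d=2$ \cite{KSS,BHMS}. Baker, Bereg, Miller and Sudborough \cite{BBMS} recently proved equality for $n=2d$.
They report that it also holds for $(n,d)=(9,3)$, $(12,3)$ and $(12,4)$, and they conjecture that it always does.

The same block argument applies to words over a finite alphabet whose symbols are displaced by a bounded amount.
This channel was studied by Langberg, Schwartz and Yaakobi \cite{LSY}. In the basic case the alphabet is binary and
each symbol moves at most one position. The block argument then bounds the zero-error capacity by $2/3$. The constructions in \cite{Chee,BZ}
come close to this value, and as far as we know it has not been decided whether the capacity equals $2/3$.

In this paper, we give upper bounds that are exponentially smaller than the anticode bound.
For words they hold for all codes: the analogue of the conjecture is false for every $d\ge3$ (Theorem \ref{words}),
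and the capacity above is less than $2/3$ (Theorem \ref{channel}).

For permutations we do not settle the conjecture. We determine how far the recursive methods of \cite{KLTT,BHMS} can go.
Hirobe and Kasai \cite{HK} analysed one of these recursions. We treat all arrays that are built one segment at a time,
with an arbitrary code on each segment (Theorem \ref{upper}). The bound is sharp in the order of its second term (Corollary \ref{second}).
It shows that, for large $d$ and $n\ge d^2$, an array attaining (\ref{anticode}) needs a segment of length $\Omega(n/\log^4 d)$.
We also show that the one-sided separation used in \cite{BBMS} cannot give (\ref{anticode}) for large $n$ (Theorem \ref{ordered}).

\section{Notations}

Let $[n]=\{1,\dots,n\}$, let $S_n$ be the set of permutations of $[n]$, and let $\iota$ be the identity.
For integer tuples $a,b$ of the same length, put $d_{\max}(a,b)=\max_j|a_j-b_j|$.
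A set $C\subseteq S_n$ is an $(n,d)$ PA if $d_{\max}(\pi,\sigma)\ge d$ for all distinct $\pi,\sigma\in C$.

Let $1\le\ell\le n$. An $(n,d)$ PA has \emph{span} $\ell$ if its positions can be cut into consecutive segments of length at most $\ell$
such that any two code words are at distance at least $d$ on the first segment where they differ.
The code used on a segment may thus depend in any way on the entries before it.
We write $P_\ell(n,d)$ for the largest size of an $(n,d)$ PA of span $\ell$. Then
\[P_1(n,d)\le P_2(n,d)\le\dots\le P_n(n,d)=P(n,d).\]

An $(n,d)$ PA is \emph{ordered} if its code words can be listed so that, whenever $\pi$ comes before $\sigma$,
there is a position $j$ with $\sigma_j-\pi_j\ge d$.

The imaginary unit is denoted by $\ii$.

\section{Constructions}\label{sec-const}

We first note the span of the known recursive constructions. We then give a construction of span one,
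whose purpose is to show that the upper bound in Sec. \ref{sec-bounds} is sharp.

\subsection{Known constructions}

The explicit array $\{\pi\mid \pi_j\equiv j \pmod d \mbox{ for all } j\}$ of \cite{KLTT,TS} has span one.
The first recursive construction of \cite{KLTT} concatenates rescaled code words, and it preserves the span.
The prefix construction of \cite{BHMS} adds one new segment in front.

The second recursive construction of \cite{KLTT} puts a new entry $a$ in front of a code word and adds one to all old entries that are at least $a$.
Equal entries stay equal and differences do not shrink, so the span is preserved.
Taking all $a\in[n+1]$ with $a\equiv1\pmod d$, we get
\begin{equation}\label{extend}
P_1(n+1,d)\ge \frac{n+1}{d}\,P_1(n,d).
\end{equation}

\subsection{A construction of span one}

Let $d\ge2$, $s=\lceil d^{1/3}\rceil$, $D=d+8s$ and $n=kD$. Call a word $x\in[k]^n$ \emph{even} if each letter occurs $D$ times
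and, in every prefix, the numbers of occurrences of any two letters differ by at most $8s$.
Map an even word to the permutation
\[\pi_j=(x_j-1)D+|\{j'\le j\mid x_{j'}=x_j\}|.\]
If two even words first differ in position $j$, their images agree before $j$ and differ by at least $D-8s=d$ in position $j$.
Hence the images form an $(n,d)$ PA of span one.

\begin{theorem}\label{lower}
With $s$ and $D$ as above, for all $k\ge 1$,
\[P_1(kD,d)\ge \frac{(kD)!}{(e^{6s}D!)^k}.\]
\end{theorem}
Proof.
Let $N(t)$, $0\le t\le D$, be a Poisson process of rate one. Call it \emph{good} if $N(D)=D$ and $|N(t)-t|\le4s$ for all $t$.
We first show that it is good with probability at least $e^{-6s}$.

Cut $[0,D-2s]$ into at most $s+3$ intervals of integer length at most $s^2$. On each interval we make two requirements:
$N(t)-t$ stays within $2s$ of its initial value, and its total change is nonpositive if that value is positive and nonnegative otherwise.
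The first fails with probability at most $1/4$, by Kolmogorov's inequality. The second holds with probability at least $1/2$,
since an integer mean of a Poisson variable is also a median. Hence all these requirements hold with probability at least $4^{-s-3}$.
They imply that $|N(t)-t|\le 2s$ at the ends of the intervals and $|N(t)-t|\le4s$ inside them.

The process is now good if the remaining interval, of length $2s$, contains exactly $r=D-N(D-2s)$ points. Here $0\le r\le4s$.
Since $s\ge2$, and $r!\le(r/2)^r$ for $r\ge6$, we have $r!\le(2s)^r$. So this last event has probability at least $e^{-2s}$.
Finally, $4^{-s-3}e^{-2s}\ge e^{-6s}$.

Take $k$ independent processes, each conditioned on $N(D)=D$, and list their indices in order of arrival.
This gives a uniformly random word among the $(kD)!/(D!)^k$ words with $D$ copies of each letter.
With probability at least $e^{-6sk}$ all the processes are good, and then the word is even.
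\medskip

\section{Upper bounds for permutation arrays}\label{sec-bounds}

\subsection{Arrays of a given span}

\begin{theorem}\label{upper}
Let $1\le\ell\le n$, and put
\[m=\left\lceil\max\left\{d^{2/3},\,7d(\ell/n)^{1/4}\right\}\right\rceil,\qquad
J=\left\lfloor\frac{n}{2d}\right\rfloor\left\lfloor\frac{d}{2m}\right\rfloor .\]
Then
\[P_\ell(n,d)\le\left(\frac{n+d-1}{d}\right)^n e^{-J/25}.\]
\end{theorem}

The first factor is the volume bound for arbitrary vectors in $[n]^n$. The second is a price for using every value exactly once.
To obtain it, we give a weight to the set of values used by a prefix. The weight is built from complex products,
in the manner of Wald's exponential martingale. We define it first and then prove two lemmas.

Let $T$ be the set of the $J$ integers
\[u=2d\alpha+2m\beta,\qquad 0\le\alpha<\lfloor n/(2d)\rfloor,\quad 0\le\beta<\lfloor d/(2m)\rfloor,\]
and let $I_u=\{u+1,\dots,u+2m\}$. The $2J$ intervals $I_u$ and $I_u+d$ are disjoint subsets of $[n]$.
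Put $h=\lfloor m^3/d^2\rfloor\ge1$. By the choice of $m$,
\begin{equation}\label{h}
h\ge\frac{m^3}{2d^2}\ge 20m\sqrt{\ell/n}.
\end{equation}
Let $\tau(y)=\max\{0,m-|y-m|\}$, and define for integers $y$ and $a$
\[f_u(y)=\frac{\tau(y-u)-\tau(y-u-1)}{\sqrt h},\qquad
g_u(a)=\frac{\tau(a-u)-\tau(a-u-d)}{d\sqrt h}.\]
The function $f_u$ equals $h^{-1/2}$ on the first half of $I_u$, equals $-h^{-1/2}$ on the second half, and vanishes elsewhere.
The number $g_u(a)$ is the average of $f_u$ over $\{a-d+1,\dots,a\}$, and $g_u$ vanishes outside $I_u\cup(I_u+d)$.

For $U\subseteq[n]$ let
\[Z_u(U)=\prod_{a\in U}(1+\ii g_u(a)).\]
Since $g_u(a+d)=-g_u(a)$ for $a\in I_u$, the factors of $Z_u([n])$ come in conjugate pairs. Hence $Z_u([n])=B$, where
\begin{equation}\label{B}
B=\prod_{y=1}^{2m}\left(1+\frac{\tau(y)^2}{hd^2}\right)\ge 1+\frac{2m^3}{3hd^2}\ge\frac53 .
\end{equation}
Every factor has modulus at least one, so $|Z_u(U)|\le B$ for all $U$. The \emph{weight} of $U$ is
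\[W(U)=\prod_{u\in T}\bigl(2B+\re Z_u(U)\bigr).\]
Each factor here is at least $B$, and
\begin{equation}\label{ends}
W(\emptyset)=(2B+1)^J,\qquad W([n])=(3B)^J.
\end{equation}

Fix $U\subseteq[n]$ and $1\le t\le\ell$. Let $Y=\{2-d,\dots,n\}$ and $K=|Y|/d=(n+d-1)/d$. For $y\in Y^t$ define
\[Q_u(y)=2B+\re\Bigl(Z_u(U)\prod_{j=1}^t(1+\ii f_u(y_j))\Bigr),\qquad Q(y)=\prod_{u\in T}Q_u(y).\]

\begin{lemma}\label{cube}
If $a_1,\dots,a_t$ are distinct elements of $[n]\setminus U$, then the average of $Q$ over the cube
$\prod_{j=1}^t\{a_j-d+1,\dots,a_j\}$ equals $W(U\cup\{a_1,\dots,a_t\})$.
\end{lemma}
Proof.
Write $\re\zeta=(\zeta+\bar\zeta)/2$ and expand the product over $u$. We get
\[Q(y)=\sum_{\varepsilon\in\{0,1,-1\}^T}c_\varepsilon\prod_{j=1}^t\prod_{u\in T}(1+\ii\varepsilon_uf_u(y_j)),\]
with coefficients $c_\varepsilon$ that do not depend on $y$. The weight $W(U\cup\{a_1,\dots,a_t\})$ has the same expansion,
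with $g_u(a_j)$ in place of $f_u(y_j)$.

The functions $f_u$ have disjoint supports, so the inner product equals $1+\ii\sum_u\varepsilon_uf_u(y_j)$.
Its average over $y_j\in\{a_j-d+1,\dots,a_j\}$ is $1+\ii\sum_u\varepsilon_ug_u(a_j)$.
The functions $g_u$ also have disjoint supports, so this equals $\prod_u(1+\ii\varepsilon_ug_u(a_j))$.
Averaging over one coordinate at a time proves the lemma.
\medskip

\begin{lemma}\label{mass}
If $y$ is uniformly distributed on $Y^t$, then $\mathbb E|Q(y)|\le e^{Jt/(10n)}\,W(U)$.
\end{lemma}
Proof.
Condition on the sets $\{j\mid y_j\in I_u\}$, $u\in T$, and let $N_u$ be their sizes.
The signs of the nonzero values $f_u(y_j)$ are then independent and uniform. Hence the $Q_u(y)$ are independent,
and $Q_u(y)$ has mean $w_u=2B+\re Z_u(U)\ge B$. Further,
\[\Bigl|\prod_j(1+\ii f_u(y_j))\Bigr|=(1+1/h)^{N_u/2}\le z^{N_u},\qquad\mbox{where }z=e^{1/(2h)}.\]
If $N_u\le h$, this is less than 2, so $Q_u(y)\ge0$ and $|Q_u(y)|$ has mean $w_u$.
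In any case $|Q_u(y)|\le3Bz^{N_u}\le 3w_uz^{N_u}$.

Put $\psi(N)=1$ for $N\le h$ and $\psi(N)=3z^N$ for $N>h$. This function is positive and nondecreasing,
and multinomial counts are negatively associated \cite{JP}. Therefore
\[\mathbb E|Q(y)|\le W(U)\,\mathbb E\prod_{u\in T}\psi(N_u)\le W(U)\prod_{u\in T}\mathbb E\psi(N_u).\]

Each $N_u$ is binomial with mean $\mu\le2mt/n$. By (\ref{h}) and $t\le\ell$,
\[(\mu/h)^2\le \frac{t}{100n}\le\frac1{100}.\]
For $N>h$ we have $N(N-1)\ge h^2$. Also $z^2\le e$ and $z-1\le1/h$. Hence
\begin{align*}
\mathbb E\psi(N_u)&\le 1+\frac{3}{h^2}\,\mathbb E\bigl[N_u(N_u-1)z^{N_u}\bigr]
\le 1+\frac{3\mu^2z^2}{h^2}\,e^{\mu(z-1)}\\
&\le 1+3e^{1.1}(\mu/h)^2\le 1+\frac{t}{10n},
\end{align*}
and the lemma follows.
\medskip

We can now prove Theorem \ref{upper}. Let $C$ be an $(n,d)$ PA of span $\ell$.
Consider a prefix of a code word that consists of whole segments, and let $U$ be its set of entries.
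Let $t$ be the length of the next segment, and let $A$ be the set of continuations of the prefix on that segment.
Distinct tuples in $A$ are at distance at least $d$, so their cubes are disjoint subsets of $Y^t$. By the two lemmas,
\[\sum_{a\in A}W(U\cup\{a_1,\dots,a_t\})\le d^{-t}\sum_{y\in Y^t}|Q(y)|\le K^te^{Jt/(10n)}\,W(U).\]
Thus a segment of length $t$ multiplies the total weight of the prefixes by at most $K^te^{Jt/(10n)}$.
We start with the empty prefix, and every code word uses all of $[n]$. By (\ref{ends}) and (\ref{B}),
\[|C|\le K^ne^{J/10}\left(\frac{2B+1}{3B}\right)^J\le K^n\left(\frac{13}{15}\,e^{1/10}\right)^J\le K^ne^{-J/25}.\]
This proves Theorem \ref{upper}.
\medskip

Theorems \ref{lower} and \ref{upper} together give the order of the second term.

\begin{corollary}\label{second}
There are absolute constants $c_1,c_2,d_0>0$ such that, if $d\ge d_0$, $n\ge d^2$ and $1\le\ell\le n/d^{4/3}$, then
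\[\frac{n!}{(d/e+c_2d^{1/3})^n}\le P_\ell(n,d)\le\frac{n!}{(d/e+c_1d^{1/3})^n}.\]
\end{corollary}
Proof.
We have $m\le7d^{2/3}+1$, so $J\ge n/(30d^{2/3})$ for large $d$. Further,
\begin{equation}\label{K}
K^n\le(n/d)^ne^d\le n!\,(e/d)^ne^{n/d}.
\end{equation}
Theorem \ref{upper} now gives
\[\left(\frac{n!}{P_\ell(n,d)}\right)^{1/n}\ge\frac de\exp\left(\frac1{750\,d^{2/3}}-\frac1d\right),\]
which proves the upper bound.

For the lower bound, use Theorem \ref{lower} with $k=\lfloor n/D\rfloor$, and then apply (\ref{extend}) fewer than $D$ times.
By Stirling's formula,
\[\left(\frac{n!}{P_1(n,d)}\right)^{1/n}\le d^{D/n}\,(e^{6s}D!)^{1/D}=\frac de+O(d^{1/3}).\]
\medskip

In comparison, $(d!)^{1/d}=d/e+\Theta(\log d)$. The gap to the anticode bound remains exponential for much longer segments.

\begin{corollary}\label{long}
There are absolute constants $c,d_0>0$ such that, if $d\ge d_0$, $n\ge d^2$ and $\ell\le cn/\ln^4d$, then
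\[P_\ell(n,d)\le d^{-n/d}\,\frac{n!}{(d!)^{n/d}}.\]
\end{corollary}
Proof.
For small $c$ and large $d$ we have $\lfloor d/(2m)\rfloor\ge300\ln d$, and so $J/25\ge3(n/d)\ln d$.
Combine Theorem \ref{upper} with (\ref{K}) and the inequality $d!\le d(d/e)^d$, which holds for $d\ge8$.
\medskip

\subsection{Ordered arrays}

An array of span one is ordered, by the lexicographic order. The optimal $(2d,d)$ arrays of \cite{BBMS} are also ordered.
Their code words are indexed by lattice paths, and the proof in \cite{BBMS} gives a position with $\sigma_j-\pi_j\ge d$
whenever the path of $\sigma$ is somewhere above the path of $\pi$. So we may list them by nondecreasing area.

The next bound uses the rank argument for skew set-pair systems; see Alon \cite{Alon}.

\begin{theorem}\label{ordered}
If $n=k(d+1)+b$, where $0\le b\le d$, then an ordered $(n,d)$ PA has size at most
\[\frac{2^k\,n!}{((d+1)!)^k\,b!}.\]
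For each fixed $d\ge2$, this is smaller than $n!/(d!)^{n/d}$ by a factor exponential in $n$.
\end{theorem}
Proof.
Cut the values into $k$ blocks of length $d+1$ and one of length $b$. Put two code words in the same class if they send each position to the same block.
There are at most $n!/(((d+1)!)^kb!)$ classes.

For $r\in[k]$, let $L_r(\pi)$ and $H_r(\pi)$ be the positions in $\pi$ of the lowest and the highest value of block $r$.
If $\pi$ comes before $\sigma$ in the same class, then $\sigma_j-\pi_j\ge d$ for some $j$, and this forces $j=L_r(\pi)=H_r(\sigma)$ for some $r$.
Hence the matrix with entries
\[\prod_{r=1}^k\bigl(L_r(\pi)-H_r(\sigma)\bigr),\]
indexed by the code words of the class, is triangular with nonzero diagonal. Expanding the product shows that its rank is at most $2^k$.
So each class has at most $2^k$ code words.

The last statement amounts to $((d+1)!/2)^{1/(d+1)}>(d!)^{1/d}$, that is, $(d+1)/2>(d!)^{1/d}$.
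This is the inequality between the arithmetic and geometric means of $1,\dots,d$.
\medskip

Remark. Since (\ref{anticode}) is attained for $d=2$, ordered arrays can be exponentially smaller than optimal ones.
The bounds of this section therefore do not disprove the conjecture of \cite{BBMS}.

\section{Further bounds: words over a finite alphabet}\label{sec-words}

We now permute the positions of words over $\{0,\dots,q-1\}$. No assumption is made on the structure of the codes in this section.
For a word $x$ of length $n$ let
\[B_r(x)=\{(x_{\sigma_1},\dots,x_{\sigma_n})\mid\sigma\in S_n,\ d_{\max}(\iota,\sigma)\le r\}.\]
We consider two meanings of the statement that $x$ and $y$ are \emph{close}.
For codes of minimum distance $d$ it means that $y\in B_{d-1}(x)$. For the channel of radius one it means that $B_1(x)\cap B_1(y)\ne\emptyset$.

In both cases, a \emph{code} contains no two distinct close words, and an \emph{anticode} is a set of pairwise close words.
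A \emph{cover} of a set of words gives nonnegative weights to anticodes so that each of the words lies in anticodes of total weight at least one.
Let $F(n)$ be the least total weight of a cover of all words of length $n$. The following bound is due to Shannon \cite{Shannon}.

\begin{lemma}\label{cover}
For every $N\ge1$, a code of length $n$ has size at most $q^NF(N)^{n/N}$.
\end{lemma}
Proof.
An anticode contains at most one code word, so the size is at most $F(n)$.
The product of two anticodes is an anticode, so $F(n+n')\le F(n)F(n')$.
Write $n=aN+b$ with $0\le b<N$ and use $F(b)\le q^N$.
\medskip

For length $kd$, put two words in the same \emph{block class} if they have the same composition on each of the $k$ consecutive blocks of $d$ positions.
There are $\binom{q+d-1}{d}^k$ block classes. When they are anticodes, they form a cover, and this gives the anticode bound.
By Lemma \ref{cover}, any saving at a single length gives an exponential saving. We find one among the binary words of small weight.
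The covers we use round the positions of the ones, much as for the bit-shift channel \cite{Krachkovsky}.

\subsection{Codes of minimum distance $d$}

Let $A_q(n,d)$ be the largest size of a code of length $n$ and minimum distance $d$. Here the block classes are clearly anticodes.

\begin{theorem}\label{words}
For all $q\ge2$ and $d\ge3$,
\[\limsup_{n\to\infty}A_q(n,d)^{1/n}<\binom{q+d-1}{d}^{1/d}.\]
\end{theorem}
Proof.
Let $X$ be the set of words of length $kd$ with $d+1$ ones and zeros elsewhere. It is the union of exactly $\binom{k+d}{d+1}-k$ block classes.

For $x\in X$, let $v_j$ be the number of zeros before the $j$th one. Then
\[0\le v_1\le\dots\le v_{d+1}\le(k-1)d-1.\]
Call $(\lfloor v_j/d\rfloor)_{j=1}^{d+1}$ the \emph{type} of $x$. It is a nondecreasing sequence in $\{0,\dots,k-2\}$, so there are $\binom{k+d-1}{d+1}$ types.

Consider two words of the same type, and suppose that no value occurs $d$ or more times in it.
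The $j$th one is in position $j+v_j$, so its positions in the two words differ by at most $d-1$.
The $r$th zero is in position $r+|\{j\mid v_j<r\}|$. The type decides whether $v_j<r$, except for the at most $d-1$ indices $j$ with
$\lfloor v_j/d\rfloor=\lfloor r/d\rfloor$. So the positions of the $r$th zero also differ by at most $d-1$.
Hence the words of such a type form an anticode.

The remaining types have at most two distinct values, and each contains at most $d^{d+1}$ words. We cover these $O(k^2)$ words by singletons.
Outside $X$ we keep the block classes. The number of anticodes saved is at least
\[\binom{k+d}{d+1}-\binom{k+d-1}{d+1}-O(k^2)=\binom{k+d-1}{d}-O(k^2).\]
Since $d\ge3$, this is positive for large $k$. Thus $F(kd)<\binom{q+d-1}{d}^k$, and Lemma \ref{cover} completes the proof.
\medskip

\subsection{The binary channel of radius one}

The channel exchanges the symbols in any set of disjoint pairs of adjacent positions.
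Let $M(n)$ be the largest size of a binary code of length $n$ that corrects all such errors.
The sets $\{000\}$, $\{100,010,001\}$, $\{011,101,110\}$ and $\{111\}$ have the common outputs $000$, $010$, $101$ and $111$.
So the block classes for $d=3$ are anticodes, and $M(3k)\le4^k$ \cite{LSY}.

Theorem \ref{words} does not apply here, since $1100$ and $0011$ are at distance two but have no common output.
We use a cover with fractional weights.

\begin{theorem}\label{channel}
The zero-error capacity of the binary channel of radius one satisfies
\[\limsup_{n\to\infty}\frac1n\log_2M(n)<\frac23 .\]
\end{theorem}
Proof.
Let $n=3k$ and let $X$ be the set of words of weight six. We describe such a word by the positions $x_1<\dots<x_6$ of its ones.
The set $X$ is a union of block classes. Sorting them by the number of nonzero blocks, we see that there are
\begin{equation}\label{classes}
\binom k6+5\binom k5+O(k^4)
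\end{equation}
of them. We construct a cover of $X$ of smaller weight.

Call an integer tuple $z=(z_1,\dots,z_6)$ a \emph{centre} if $z_1\ge0$, $z_6\le n+1$, and every gap $z_{j+1}-z_j$ belongs to $\{2,5,8,\dots\}$. Let
\[X_z=\{x\in X\mid |x_j-z_j|\le1\mbox{ for all }j\}.\]
We claim that $X_z$ is an anticode. Let $x\in X_z$. We have $z_j\ne x_{j'}$ for $j'\ne j$, since otherwise $|z_j-z_{j'}|\le1$.
Hence the sets $\{x_j,z_j\}$ are pairwise disjoint, and the channel can move the ones to the positions $z_j$ simultaneously.
If $z_1=0$, then $x_1=1$, and we leave this one in place. We do the same with the last one if $z_6=n+1$.
The output depends only on $z$, which proves the claim.

Give $X_z$ the weight $\frac13(\frac32)^{\nu(z)}$, where $\nu(z)$ is the number of gaps of $z$ equal to 2.
Let $x\in X$. For each $\rho\in\{0,1,2\}$ there is a unique tuple $z$ with $|z_j-x_j|\le1$ and $z_j\equiv\rho+2(j-1)\pmod3$ for all $j$.
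Its gaps are congruent to 2 modulo 3.
\begin{itemize}
\item If $x_{j+1}-x_j\ge2$, then $z_{j+1}-z_j\ge0$, so this gap belongs to $\{2,5,8,\dots\}$.
\item If $x_{j+1}-x_j=1$, then $z_{j+1}-z_j$ is $2$ or $-1$. The value $-1$ requires $z_j=x_j+1$, which holds for only one $\rho$.
\end{itemize}
So a word with no adjacent ones lies in three sets $X_z$ of weight at least $\frac13$ each.
A word with exactly one pair of adjacent ones lies in two sets $X_z$ of weight at least $\frac12$ each.
There are $O(k^4)$ other words in $X$, and we cover them by singletons.

It remains to add the weights. Write $z_1=\rho+3a_0$ and $z_{j+1}-z_j=2+3a_j$, with all $a_j\ge0$.
The condition $z_6\le3k+1$ becomes $a_0+\dots+a_5\le t$, where $t=k-3$ for $\rho=0$ and $t=k-4$ for $\rho=1,2$.
There are $\binom{t+6}{6}$ solutions. For each $j$, exactly $\binom{t+5}{5}$ of them have $a_j=0$, and $O(k^4)$ solutions have two or more zeros.
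Hence, for a fixed $\rho$,
\[\sum_z(3/2)^{\nu(z)}=\binom{t+6}{6}+\frac52\binom{t+5}{5}+O(k^4).\]
For fixed $b$ we have $\binom{k+b}{6}=\binom k6+b\binom k5+O(k^4)$. The total weight of the cover of $X$ is therefore
\[\frac13\binom{k+3}{6}+\frac23\binom{k+2}{6}+\frac52\binom k5+O(k^4)=\binom k6+\frac{29}{6}\binom k5+O(k^4).\]
Since $29/6<5$, this is less than (\ref{classes}) for large $k$. Keeping the block classes outside $X$, we get $F(3k)<4^k$.
The theorem follows from Lemma \ref{cover}.
\medskip

Remark. The saving in this proof is polynomial in $k$, out of a total of $4^k$, so the gap it gives below $2/3$ is extremely small.
The point of the theorem is that the inequality is strict.

\section{Conclusion}\label{conclusion:sec}

For words over a finite alphabet, the anticode bound under the Chebyshev distance does not give the right growth rate for any $d\ge3$,
and $2/3$ is not the capacity of the binary channel of radius one.
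For permutations, recursive constructions reach $n!/(d/e+\Theta(d^{1/3}))^n$ and no more, even with segments of length $n/d^{4/3}$.

We have not decided whether (\ref{anticode}) is attained by unrestricted permutation arrays.
If it is, then for large $d$, and $n$ large in terms of $d$, the optimal arrays are not ordered and do not have span $cn/\ln^4d$.
The exact capacity of the binary channel also remains unknown.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, ``An extremal problem for sets with applications to graph theory,'' \emph{J. Combin. Theory Ser. A}, vol. 40, pp. 82--89, 1985.

\bibitem{BBMS} Z. Baker, S. Bereg, Z. Miller, and I. H. Sudborough, ``On formulas and bounds for Chebyshev permutation arrays,'' arXiv:2612.20285, 2026.

\bibitem{BZ} N. Ben Shimon and A. L. Zabokritskiy, ``A $q$-ary local criterion for the radius-one limited permutation channel and almost-optimal binary block-concatenation codes,'' arXiv:2606.26905, 2026.

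\bibitem{BHMS} S. Bereg, M. Haghpanah, B. Malouf, and I. H. Sudborough, ``Improved bounds for permutation arrays under Chebyshev distance,'' \emph{Des. Codes Cryptogr.}, vol. 92, pp. 1023--1039, 2024.

\bibitem{Chee} Y. M. Chee, H. M. Kiah, S. Ling, T. T. Nguyen, V. K. Vu, and X. Zhang, ``String concatenation construction for Chebyshev permutation channel codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016.

\bibitem{HK} T. Hirobe and K. Kasai, ``Recursively extended permutation codes under Chebyshev distance,'' preprint, 2024.

\bibitem{Jiang} A. Jiang, R. Mateescu, M. Schwartz, and J. Bruck, ``Rank modulation for flash memories,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, pp. 2659--2673, 2009.

\bibitem{JP} K. Joag-Dev and F. Proschan, ``Negative association of random variables with applications,'' \emph{Ann. Statist.}, vol. 11, pp. 286--295, 1983.

\bibitem{KLTT} T. Kl{\o}ve, T.-T. Lin, S.-C. Tsai, and W.-G. Tzeng, ``Permutation arrays under the Chebyshev distance,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, pp. 2611--2617, 2010.

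\bibitem{KSS} J. K\"orner, G. Simonyi, and B. Sinaimeri, ``On types of growth for graph-different permutations,'' \emph{J. Combin. Theory Ser. A}, vol. 116, pp. 713--723, 2009.

\bibitem{Krachkovsky} V. Yu. Krachkovsky, ``Bounds on the zero-error capacity of the input-constrained bit-shift channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, 1994.

\bibitem{LSY} M. Langberg, M. Schwartz, and E. Yaakobi, ``Coding for the $\ell_\infty$-limited permutation channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.

\bibitem{Shannon} C. E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol. 2, pp. 8--19, 1956.

\bibitem{TS} I. Tamo and M. Schwartz, ``Correcting limited-magnitude errors in the rank-modulation scheme,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, pp. 2551--2560, 2010.

\end{thebibliography}

\end{document}
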